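\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\mathrm{rad}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Global compactness for double phase equations]{Sharp embeddings and global compactness for double phase equations in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the operator $-\Delta_pu-\operatorname{div}(|x|^{-b}|\nabla u|^{q-2}\nabla u)$ in $\R^N$ and strengthen both main theorems of a recent paper of Perera and Winkert. First, we find the exact range of continuous and compact weighted embeddings of the energy space for every closed symmetry group, including the trivial one. Second, for radial problems with two critical terms and all admissible exponents, we prove a bubble decomposition and determine all levels at which bounded Palais-Smale sequences lose compactness. For nonnegative coefficients, Cerami sequences are always bounded, while Palais-Smale sequences need not be. For unweighted critical terms, we show that the threshold theorem of Perera and Winkert, proved by them for $q<p^\ast$, holds if and only if $b>0$, $q\le p^\ast$, or $p\ge N/(N-1)$. Finally, we answer their existence question for the unperturbed doubly critical equation affirmatively in two ranges of parameters.
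\end{abstract}

\maketitle

\section{Introduction}

Consider the equation
\[
\A(u):=-\operatorname{div}\left(|\nabla u|^{p-2}\nabla u+|x|^{-b}|\nabla u|^{q-2}\nabla u\right)=f(|x|,u)\quad\text{in }\R^N,
\]
where $1<p<q<N$ and $0\le b<N-q$. Its two critical exponents are $p^\ast=Np/(N-p)$ and $q_b^\ast=Nq/(N-q-b)$. Perera and Winkert \cite{PW} determined the weighted Lebesgue spaces that contain the radial energy space. Assuming $q<p^\ast$, they also located the first level of noncompactness when $f$ contains both critical powers. We make three contributions.
\begin{enumerate}
\item[(a)] \emph{Embeddings without radial symmetry.} Theorem \ref{T1} gives the sharp range for every closed subgroup of $O(N)$.
\item[(b)] \emph{Compactness for all exponents.} Theorems \ref{T2}--\ref{T4} describe every bounded Palais-Smale sequence and replace $q<p^\ast$ by a necessary and sufficient condition.
\item[(c)] \emph{The doubly critical equation.} Theorem \ref{T5} produces positive solutions, whose existence was left open in \cite{PW}.
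\end{enumerate}

\subsection{Background and related work}

Double phase energies originate with Zhikov \cite{Zh}, and we refer to \cite{PW} for a survey of the problem in $\R^N$. The closest results to ours are \cite[Theorems 1.1 and 1.6]{PW}. Perera and Sportelli \cite{PS} obtained related embeddings and the analogous threshold for a sum of two fractional $p$-Laplacians. De Albuquerque, Carvalho, and Barboza \cite{ACB} treated radial embeddings with Hardy-H\'enon weights for $b=0$. Gloss, Marinho, Perera, and Ribeiro \cite{GMPR} studied a doubly critical mixed-order equation, from which they remove the $p^\ast$-term when $q>p^\ast$.

Weighted embeddings with a single gradient norm were characterized by Caffarelli, Kohn, and Nirenberg \cite{CKN} and by Rabier \cite{Ra}. The gain that comes from symmetry is due to Hebey and Vaugon \cite{HV}, whose theorem we use; see also Ivanov and Nazarov \cite{IN}. Bubble decompositions go back to Struwe \cite{St}, and were obtained for the $p$-Laplacian by Mercuri and Willem \cite{MW}, among others. The use of a Poho\v{z}aev identity to bound specially chosen Palais-Smale sequences is due to Jeanjean \cite{Je}. Here we prove an approximate identity for arbitrary sequences. Our phase plane and shooting arguments follow a classical pattern \cite{BLP,GV}; see Bam\'on, Flores, and del Pino \cite{BFP} for a related problem with two competing powers.

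\subsection{Functional setting and the embedding range}

Put $p_1=p$, $p_2=q$, and
\[
X_1(u)=\int_{\R^N}|\nabla u|^p\,dx,\qquad X_2(u)=\int_{\R^N}|x|^{-b}|\nabla u|^q\,dx.
\]
Let $W$ be the completion of $C_c^\infty(\R^N)$ in the norm $\|u\|=X_1(u)^{1/p}+X_2(u)^{1/q}$. For a closed subgroup $G\subset O(N)$, let $W_G$ be the subspace of $G$-invariant functions, and write $W_\rad=W_{O(N)}$. Set
\[
a_1=\frac{N-p}p,\quad a_2=\frac{N-q-b}q,\quad \kappa=a_1-a_2>0,\quad \omega=\frac1p-\frac1q,\quad \sigma=\frac\kappa\omega.
\]
To a pair $(s,c)$ we attach the numbers
\begin{equation}\label{par}
\gamma=\frac{N-c}s,\qquad \theta=\frac{\gamma-a_2}\kappa,\qquad \frac1m=\frac\theta p+\frac{1-\theta}q,\qquad d=\frac1m-\frac1s.
\end{equation}
The lines $\theta=1$ and $\theta=0$ carry the two critical edges of the triangle in \cite{PW}. The function $sd$ is affine in $(s,c)$. The cases $d<0$, $d=0$, and $d>0$ are the subscaled, scaled, and superscaled regimes of \cite{PW}.

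\begin{theorem}\label{T1}
Let $s\ge1$, $c\in\R$, and $n=N-\min_{|\xi|=1}\dim G\xi$.
\begin{enumerate}
\item[(i)] $W_G\subset L^s(\R^N;|x|^{-c})$ if and only if $d\le1/n$ and either $0<\theta<1$, or $\theta\in\{0,1\}$ and $d\ge0$. The embedding is then continuous.
\item[(ii)] The embedding is compact if and only if $d<1/n$ and $0<\theta<1$.
\end{enumerate}
\end{theorem}

For $G=O(N)$ we have $n=1$, the condition $d<1$ is automatic, and the case $c\ge0$ gives the ranges of \cite[Theorem 1.1]{PW}. For the whole space $W$, the range is the part $s\ge1$ of the triangle with vertices
\[
(0,N),\qquad (p^\ast,0),\qquad \left(\frac{Nq}{N-q},\frac{Nb}{N-q}\right),
\]
with the subscaled portions of the two sides through $(0,N)$ removed. Compactness holds exactly in the interior of this triangle. Only a quadrilateral was previously known to be admissible \cite[Remark 2.10]{PW}.

\subsection{Main contributions and results}

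We write $\phi_r(\xi)=|\xi|^{r-2}\xi$ and $r'=r/(r-1)$, and consider
\begin{equation}\label{eq}
\A(u)=\sum_{i=0}^2\mu_i|x|^{-c_i}\phi_{s_i}(u),\qquad u\in W_\rad.
\end{equation}
Let $\gamma_i,\theta_i,m_i,d_i$ be the numbers \eqref{par} for $(s_i,c_i)$. Our standing assumption is
\begin{enumerate}
\item[(H)] $s_0>1$ and $0<\theta_0<1$; $s_1>p$ and $\theta_1=1$; $s_2>q$ and $\theta_2=0$; $\mu_1,\mu_2\ge0$ and $\mu_1+\mu_2>0$.
\end{enumerate}
Unlike \cite{PW}, we do not require $s_1>q$. Solutions are the critical points of
\[
E=\frac{X_1}p+\frac{X_2}q-\sum_{i=0}^2\frac{\mu_i}{s_i}K_i,\qquad K_i(u)=\int_{\R^N}|x|^{-c_i}|u|^{s_i}\,dx,
\]
which is of class $C^1$ on $W_\rad$ by Theorem \ref{T1}. For $i=1,2$ with $\mu_i>0$, let
\[
S_i=\inf_{W_\rad\setminus\{0\}}\frac{X_i}{K_i^{p_i/s_i}},\qquad
\beta_i=\Big(\frac1{p_i}-\frac1{s_i}\Big)\mu_i^{-p_i/(s_i-p_i)}S_i^{s_i/(s_i-p_i)},
\]
and let $\beta^\ast$ be the least of these $\beta_i$. The corresponding bubble is
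\[
U_i(x)=b_i\left(1+|x|^{(s_i-p_i)a_i/(p_i-1)}\right)^{-p_i/(s_i-p_i)},\qquad \mu_ib_i^{s_i-p_i}=s_ia_i(p_i'a_i)^{p_i-1},
\]
with dilates $U_{i,\tau}(x)=e^{-a_i\tau}U_i(e^{-\tau}x)$.

\subsubsection*{Global compactness}
A $(\mathrm{PS})_\beta$ sequence satisfies $E(u_j)\to\beta$ and $E'(u_j)\to0$. It is a Cerami sequence \cite{Ce} if also $\|u_j\|\,\|E'(u_j)\|\to0$. Below, $k_1,k_2\ge0$ are integers, and $k_i=0$ if $\mu_i=0$.

\begin{theorem}\label{T2}
Assume {\rm(H)} and let $\mu_0\in\R$.
\begin{enumerate}
\item[(i)] Every bounded $(\mathrm{PS})_\beta$ sequence has a subsequence $(u_j)$ that converges weakly to a solution $u$ and satisfies
\[
X_i\Big(u_j-u-\sum_{l=1}^{k_i}\pm U_{i,\tau_j^{i,l}}\Big)\to0\quad(i=1,2),\qquad \beta=E(u)+k_1\beta_1+k_2\beta_2
\]
for some $k_1,k_2$ and some signs. Here $\tau_j^{1,l}\to+\infty$, $\tau_j^{2,l}\to-\infty$, and $|\tau_j^{i,l}-\tau_j^{i,l'}|\to\infty$ for $l\ne l'$.
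\item[(ii)] Conversely, if $u$ is a solution and $k_1+k_2\ge1$, there is a bounded Palais-Smale sequence at the level $E(u)+k_1\beta_1+k_2\beta_2$ with no convergent subsequence.
\end{enumerate}
\end{theorem}

\subsubsection*{Boundedness}
Let $\I=\{i:\mu_i>0\}$.

\begin{theorem}\label{T3}
Assume {\rm(H)} and let $\mu_0\ge0$.
\begin{enumerate}
\item[(i)] Every Cerami sequence is bounded.
\item[(ii)] Every Palais-Smale sequence is bounded in each of the following cases:
\begin{enumerate}
\item[(a)] $d_i\le1/p'$ for all $i\in\I$;
\item[(b)] there is $k\in\I$ with $s_k>q$ such that, for $i\in\I$, $d_i<d_k$ if $s_i<q$, and $d_i\le d_k$ if $s_i=q$.
\end{enumerate}
\item[(iii)] Let $\mu_1>0$, $d_1>1/p'$, and $d_i\le d_1$ for all $i\in\I$. Put $\I^\ast=\{i\in\I:d_i=d_1\}$. Suppose that
\begin{equation}\label{frozen}
-\big(\phi_p(v')+\phi_q(v')\big)'=\sum_{i\in\I^\ast}\mu_i\phi_{s_i}(v)\quad\text{on }\R
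\end{equation}
has a periodic solution whose action $\int(|v'|^p/p+|v'|^q/q-\sum_{\I^\ast}\mu_i|v|^{s_i}/s_i)$ over a period is negative. Then $E$ has unbounded Palais-Smale sequences at arbitrarily negative levels. Such a solution exists if $s_1<q$ and $\I^\ast=\{1\}$.
\end{enumerate}
\end{theorem}

Since $d_i<1/p$, case (a) always applies when $p\ge2$. Theorem \ref{T3} settles the boundedness problem \cite[Section 4.4(ii)]{PW} for Cerami sequences, and for Palais-Smale sequences when $p\ge2$. It also yields the sharp form of \cite[Theorem 1.6(iii)]{PW}.

\begin{theorem}\label{T4}
Assume {\rm(H)}, $\mu_0\ge0$, and $d_0\ge0$.
\begin{enumerate}
\item[(i)] $E$ satisfies the Cerami condition at every level below $\beta^\ast$, but not at $\beta^\ast$.
\item[(ii)] Consider the equation
\[
\A(u)=\mu_0|x|^{-c_0}|u|^{s_0-2}u+|u|^{p^\ast-2}u+|u|^{q_b^\ast-2}u,\qquad c_0\ge0.
\]
The $(\mathrm{PS})_\beta$ condition holds for all $\beta<\beta^\ast$ and all such $\mu_0,s_0,c_0$ if and only if
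\begin{equation}\label{iff}
b>0,\quad\text{or}\quad q\le p^\ast,\quad\text{or}\quad p\ge\frac N{N-1}.
\end{equation}
\end{enumerate}
\end{theorem}

\subsubsection*{The doubly critical equation}

\begin{theorem}\label{T5}
Let $\mu_1,\mu_2>0$. The equation
\begin{equation}\label{double}
\A(u)=\mu_1u^{p^\ast-1}+\mu_2u^{q_b^\ast-1}
\end{equation}
has a positive solution in $W_\rad$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\Theta:=\mu_2\,\mu_1^{-p(q_b^\ast-q)/(q(p^\ast-p))}$ is sufficiently large, depending on $N,p,q,b$;
\item[(ii)] $q-p$ and $b$ are sufficiently small, depending on $N,p,\mu_1,\mu_2$.
\end{enumerate}
\end{theorem}

Part (ii) includes $\mu_1=\mu_2=1$, the equation of \cite[Remark 1.5]{PW}. We do not decide existence for all parameters.

\subsection{Organization of the paper}
Section \ref{S2} proves Theorem \ref{T1} and develops the one-dimensional tools. Section \ref{S3} contains the proofs of Theorems \ref{T2}--\ref{T4}. Section \ref{S4} proves Theorem \ref{T5} and lists the questions that remain open.

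\section{Functional setting}\label{S2}

\subsection{The sharp embedding theorem}

We use the following theorem of Hebey and Vaugon \cite{HV}. Let $M$ be a compact Riemannian manifold on which a compact group $G$ acts by isometries, and let $n$ be $\dim M$ minus the least orbit dimension. For $1\le m,s<\infty$, the $G$-invariant functions in $W^{1,m}(M)$ embed in $L^s(M)$ if $1/m-1/s\le1/n$, and compactly if the inequality is strict.

\begin{proof}[Proof of Theorem \ref{T1}]
Write $x=e^t\xi$ with $(t,\xi)\in\mathcal C=\R\times S^{N-1}$, and put $T_\theta u=e^{(a_2+\theta\kappa)t}u$. Then $\int|x|^{-c}|u|^s\,dx=\|T_\theta u\|_{L^s(\mathcal C)}^s$. With $\Gamma=|u|+|x||\nabla u|$, the two Hardy inequalities give
\[
\|e^{a_1t}\Gamma\|_{L^p(\mathcal C)}+\|e^{a_2t}\Gamma\|_{L^q(\mathcal C)}\le C\|u\|.
\]
By H\"older's inequality,
\begin{equation}\label{cyl}
\|T_\theta u\|_{W^{1,m}(\mathcal C)}\le C\|u\|\qquad(0\le\theta\le1,\ m=m(\theta)).
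\end{equation}

\emph{Sufficiency.} Let $\mathcal C_k=[k,k+1]\times S^{N-1}$ and $\mathcal C_k^\ast=[k-1,k+2]\times S^{N-1}$. Cut off in $t$ and apply the Hebey-Vaugon theorem on $(\R/4\mathbb Z)\times S^{N-1}$. For $d\le1/n$ and invariant $V$, this gives
\begin{equation}\label{slab}
\|V\|_{L^s(\mathcal C_k)}\le C\|V\|_{W^{1,m}(\mathcal C_k^\ast)},
\end{equation}
with a compact embedding if $d<1/n$. If $0\le d\le1/n$, then $s\ge m$, and summing \eqref{slab} over $k\in\mathbb Z$ proves continuity. If $0<\theta<1$ and $d<1/n$, choose $\delta>0$ with $\theta\pm\delta\in(0,1)$ and $d+\delta\omega<1/n$. Since $T_\theta u=e^{\mp\delta\kappa t}T_{\theta\pm\delta}u$, we obtain
\[
\|T_\theta u\|_{L^s(\mathcal C_k)}\le Ce^{-\delta\kappa|k|}\|u\|.
\]
Together with compactness on each $\mathcal C_k$, this proves that the embedding is compact.

\emph{Necessity.} An inclusion is continuous by the closed graph theorem. Let $G\xi_0$ be an orbit of least dimension, and let $\varphi_{\eps,\tau}=(1-\operatorname{dist}(\cdot,\{\tau\}\times G\xi_0)/\eps)_+$ on $\mathcal C$. For small $\eps$ its support has volume comparable to $\eps^n$, so
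\[
\frac{\|\varphi_{\eps,\tau}\|_{L^s(|x|^{-c})}}{\|\varphi_{\eps,\tau}\|}\ge\frac{C^{-1}e^{\gamma\tau}\eps^{n/s}}{e^{a_1\tau}\eps^{n/p-1}+e^{a_2\tau}\eps^{n/q-1}}.
\]
Letting $\tau\to\pm\infty$ with $\eps$ fixed forces $0\le\theta\le1$. For $e^{\kappa\tau}=\eps^{-n\omega}$ the right-hand side is a constant times $\eps^{1-nd}$, which forces $d\le1/n$. If $\theta\in\{0,1\}$ or $d=1/n$, the quotient stays away from zero along one of these families, while the supports leave every compact subset of $\mathcal C$. The embedding is then not compact.

Finally, let $\theta=1$ and fix $\eps<1/2$. The function $\sum_{l=1}^ke^{-a_1l}\varphi_{\eps,l}$ has norm $O(k^{1/p})$ in $W$, and its weighted $L^s$-norm is a constant times $k^{1/s}$. Hence $s\ge p$, that is, $d\ge0$. For $\theta=0$ use $\sum_{l=1}^ke^{a_2l}\varphi_{\eps,-l}$.
\end{proof}

\subsection{The flux of an approximate solution}

From now on all functions are radial and are regarded as functions of $t=\log|x|$. A dot denotes $d/dt$. Integrals are over $\R$ unless otherwise indicated, and the factor $|S^{N-1}|$ is suppressed. With $y_i=e^{\gamma_it}u$,
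\[
E(u)=\int\big(L(t,\dot u)-F(t,u)\big),\quad L(t,\xi)=\frac{|e^{a_1t}\xi|^p}p+\frac{|e^{a_2t}\xi|^q}q,\quad F=\sum_i\frac{\mu_i}{s_i}|y_i|^{s_i}.
\]
We now write $f=F_u$. The space $C_c^\infty(\R)$ is dense in $W_\rad$ \cite[Lemma 2.1]{PW}, and $\|y_i\|_\infty\le C\|u\|$ by \eqref{cyl}. The scaling $u\mapsto e^{(\sigma/p-a_1)\tau}u(\cdot-\tau)$ multiplies $X_1$ and $X_2$ by $e^{\sigma\tau}$, and it multiplies $K=\int|e^{\gamma t}u|^s$ by $e^{\sigma(1+sd)\tau}$. So throughout the embedding range,
\begin{equation}\label{scal}
K\le C(X_1+X_2)^{1+sd}.
\end{equation}

Let $\|E'(u)\|\le\eps\le1$. By the Hahn-Banach theorem,
\[
E'(u)v=\int(g_1e^{a_1t}+g_2e^{a_2t})\,\dot v,\qquad \|g_1\|_{p'},\ \|g_2\|_{q'}\le\eps.
\]
The corrected flux $\Phi=L_\xi(t,\dot u)-g_1e^{a_1t}-g_2e^{a_2t}$ satisfies $\dot\Phi=-f(t,u)$, and hence is of class $C^1$. Define the continuous function $w$ by $L_\xi(t,w)=\Phi$, and put
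\begin{gather*}
z=\dot u-w,\qquad A=|e^{a_1t}w|^p,\qquad B=|e^{a_2t}w|^q,\qquad D_i=\mu_i|y_i|^{s_i},\\
H=\frac A{p'}+\frac B{q'}+\sum_i\frac{D_i}{s_i}.
\end{gather*}
Then
\begin{equation}\label{AB}
|\Phi|=e^{a_1t}A^{1/p'}+e^{a_2t}B^{1/q'},\qquad B=A\,(e^{-\sigma t}A)^{q/p-1}.
\end{equation}
We have $H=L^\ast(t,\Phi)+F(t,u)$, where the Legendre transform $L^\ast$ is $C^1$ with $L^\ast_\Phi=w$ and $L^\ast_t=-L_t(t,w)$. Therefore, almost everywhere,
\begin{align}
\frac d{dt}(\Phi u)&=A+B-\sum_iD_i+\Phi z,\label{N}\\
\dot H&=-a_1A-a_2B+\sum_i\gamma_iD_i+fz.\label{P}
\end{align}
To measure the errors, let $M=|\dot u|+|w|$, $Q=(e^{a_1t}M)^p+(e^{a_2t}M)^q$, and $\varrho=|z|/M\in[0,1]$, with $\varrho=0$ where $M=0$. Then
\begin{equation}\label{err}
|\Phi z|+\big|A-|e^{a_1t}\dot u|^p\big|+\big|B-|e^{a_2t}\dot u|^q\big|\le C\varrho Q,\qquad |e^{\gamma t}z|\le\varrho Q^{1/m},
\end{equation}
the last for any $\theta\in[0,1]$ with its associated $\gamma$ and $m$.

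\begin{lemma}\label{flux}
We have
\[
\int Q\le C(1+X_1+X_2),\qquad\int\varrho Q\le C\eps(1+\|u\|),\qquad\int\varrho^{p'}Q\le C\eps^{q'}.
\]
\end{lemma}

\begin{proof}
Apply $|\phi_r(\xi)-\phi_r(\eta)|\ge C^{-1}(|\xi|+|\eta|)^{r-2}|\xi-\eta|$ to both terms of $L_\xi(t,\dot u)-L_\xi(t,w)$, which have the same sign. This gives
\begin{equation}\label{pt}
\varrho Q\le C\big(|g_1|e^{a_1t}M+|g_2|e^{a_2t}M\big)\le C\big(|g_1|Q^{1/p}+|g_2|Q^{1/q}\big).
\end{equation}
So at each point $\varrho^{p'}Q\le C|g_1|^{p'}$ or $\varrho^{q'}Q\le C|g_2|^{q'}$. As $\varrho\le1$ and $p'>q'$, we get $\varrho^{p'}Q\le Cg$ with $g=|g_1|^{p'}+|g_2|^{q'}$. This proves the third estimate. Where $|w|>2|\dot u|$ we have $\varrho\ge1/3$, so $Q\le Cg$. Elsewhere $M\le3|\dot u|$. Thus $\|e^{a_it}M\|_{p_i}\le C(1+X_i^{1/p_i})$. This gives the first estimate, and the second follows from \eqref{pt} and H\"older's inequality.
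\end{proof}

In particular $\Phi u\in W^{1,1}(\R)$, by \eqref{AB}, \eqref{N}, and \eqref{cyl}.

\subsection{The single-phase system}

For $i=1,2$, let $W_i$ be the completion of $C_c^\infty(\R)$ in the norm $X_i^{1/p_i}$, and let $E_i=X_i/p_i-\mu_iK_i/s_i$. In the variables $y=e^{a_1t}u$ and $\psi=\phi_p(e^{a_1t}\dot u)$, the equation $E_1'(u)=0$ reads
\begin{equation}\label{sys}
\dot y=a_1y+\phi_{p'}(\psi),\qquad\dot\psi=-a_1\psi-\mu_1\phi_{s_1}(y).
\end{equation}
It conserves $H_1=|\psi|^{p'}/p'+a_1y\psi+\mu_1|y|^{s_1}/s_1$. The next lemma is classical (see \cite{Bl,GV}), and the same statement holds for the second phase.

\begin{lemma}\label{single}
\begin{enumerate}
\item[(i)] A solution of \eqref{sys} in $L^p(\R)\times L^{p'}(\R)$ is either zero, or $\mu_1>0$ and $y=\pm e^{a_1t}U_{1,\tau}$ for some $\tau$. Moreover, $E_1(U_1)=\beta_1$ when $\mu_1>0$.
\item[(ii)] If $\mu_1>0$ and $\psi_0\ne0$, the orbit through $(0,\psi_0)$ is periodic.
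\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $\mu_1=0$ is immediate, so let $\mu_1>0$. Integrability gives $H_1=0$. Hence $y=0$ implies $\psi=0$. Where $y\ne0$, the function $v=-\phi_{p'}(\psi)/y$ is positive and satisfies
\[
\mu_1|y|^{s_1-p}=s_1v^{p-1}\Big(a_1-\frac v{p'}\Big),\qquad\dot v=\frac{s_1-p}{p-1}\,v\Big(a_1-\frac v{p'}\Big).
\]
So $v$ is a logistic curve with values in $(0,p'a_1)$, and $y$ cannot reach zero in finite time. Integration gives the formula for $y$. By Bliss' inequality \cite{Bl}, written in the variable $e^{-p'a_1t}$, the function $U_1$ minimizes $X_1/K_1^{p/s_1}$ on $W_1\setminus\{0\}$. The minimum is $S_1$ by density. Since $X_1(U_1)=\mu_1K_1(U_1)$, it follows that $E_1(U_1)=\beta_1$.

(ii) The function $H_1$ is coercive and equals $(1/s_1-1/p)|\psi|^{p'}\le0$ at its critical points. Its positive level sets are therefore finite unions of regular closed curves.
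\end{proof}

\section{Compactness results}\label{S3}

\subsection{Global compactness}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) We use the quantities of Section \ref{S2} for $u_j$, often omitting the index $j$. Constants are independent of $j$. By Lemma \ref{flux} and \eqref{err},
\begin{equation}\label{small}
\|e^{a_1t}z\|_p+\|e^{a_2t}z\|_q+\|\Phi z\|_1\to0.
\end{equation}

\emph{Step 1: the phases separate.} The $y_i$ are uniformly bounded, so $|\dot\Phi|\le C(e^{a_1t}+e^{a_2t})$. By \eqref{AB} and $A+B\in L^1$, $\Phi$ tends to zero along a sequence $t\to-\infty$. Hence $|\Phi|\le C(e^{a_1t}+e^{a_2t})$. Using \eqref{AB} again, we find $\delta>0$ such that
\begin{equation}\label{sep}
\begin{aligned}
A&\le C,&B+|D_0|+D_2&\le Ce^{-\delta t}&&(t\ge0),\\
B&\le C,&A+|D_0|+D_1&\le Ce^{\delta t}&&(t\le0).
\end{aligned}
\end{equation}
Along a subsequence, $u_j$ and $\Phi_j$ converge locally uniformly, and hence so does $w_j$. By \eqref{small}, $\dot u_j\to\dot u$ in $L^q_{\rm loc}$, where $u$ is the weak limit of $u_j$. Thus $u$ is a solution.

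\emph{Step 2: extraction of the bubbles.} On $[0,\infty)$ the functions $y_1$ and $\psi=e^{-a_1t}\Phi$ are uniformly bounded and equicontinuous. Let $\tau_j\to\infty$. By \eqref{small} and \eqref{sep}, a subsequence of $(y_1,\psi)(\cdot+\tau_j)$ converges locally uniformly to a solution of \eqref{sys} in $L^p\times L^{p'}$. By Lemma \ref{single}, the limit is zero or a bubble.

Suppose that we have found $k\ge0$ sequences $\tau_j^l\to\infty$, with diverging mutual distances, along which the limit is $\pm e^{a_1t}U_1$. Put
\[
\Omega_{j,R}=[R,\infty)\setminus\bigcup_{l=1}^k(\tau_j^l-R,\tau_j^l+R),\qquad\eta_{j,R}=\sup_{\Omega_{j,R}}|y_1|.
\]
If $\lim_{R\to\infty}\limsup_j\eta_{j,R}>0$, a subsequence yields one more bubble. Each bubble takes a fixed amount of the bounded integral $\int|y_1|^p$. So the process stops at some $k=k_1$, for which this double limit is zero.

\emph{Step 3: no energy remains between the bubbles.} We have $\int_{\Omega_{j,R}}D_1\le C\eta_{j,R}^{s_1-p}$ and $\Phi u=\psi y_1$. Integrating \eqref{N} over the $k_1+1$ components of $\Omega_{j,R}$ gives
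\[
\int_{\Omega_{j,R}}A\le C\big(\eta_{j,R}+\eta_{j,R}^{s_1-p}+e^{-\delta R}\big)+o(1).
\]
The integral of $A+D_1$ over $(-\infty,-R]$ is $O(e^{-\delta R})$. On $[-R,R]$ and on each window $[\tau_j^l-R,\tau_j^l+R]$, the functions $y_1$ and $e^{a_1t}w$ converge uniformly to those of the corresponding profile. Letting $j\to\infty$ and then $R\to\infty$, and using \eqref{small}, we obtain the decomposition for $i=1$ together with $E_1(u_j)\to E_1(u)+k_1\beta_1$.

The same argument on $(-\infty,0]$, with $y_2$ and $e^{-a_2t}\Phi$, gives the decomposition for $i=2$ and $E_2(u_j)\to E_2(u)+k_2\beta_2$. Finally, $K_0(u_j)\to K_0(u)$ by Theorem \ref{T1}.

(ii) Let $v\in C_c^\infty(\R)$ and $v_\tau=e^{-a_1\tau}v(\cdot-\tau)$. As $\tau\to\infty$, the quantities $X_2$, $K_0$, and $K_2$ tend to zero at $v_\tau$. By H\"older's inequality and Theorem \ref{T1},
\begin{equation}\label{far}
E(v_\tau)\to E_1(v),\qquad\limsup_{\tau\to\infty}\|E'(v_\tau)\|\le\|E_1'(v)\|_{W_1^\ast}.
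\end{equation}
The same holds for the second phase as $\tau\to-\infty$. Approximate $u$ in $W_\rad$, and $U_i$ in $W_i$, by functions in $C_c^\infty(\R)$. To the approximation of $u$ add $k_i$ distant dilates of the approximation of $U_i$, all with disjoint supports. Both $E$ and $E'$ are additive on such sums. A diagonal choice gives a bounded Palais-Smale sequence at the required level that converges weakly to $u$. The level differs from $E(u)$, so no subsequence converges strongly.
\end{proof}

\subsection{Boundedness of Cerami and Palais-Smale sequences}

\begin{proof}[Proof of Theorem \ref{T3}\,{\rm(i)} and {\rm(ii)}]
Suppose that $I:=X_1(u_j)+X_2(u_j)\to\infty$ along a Palais-Smale sequence. We omit the index $j$, and $i$ ranges over $\I$. By Lemma \ref{flux}, $\int Q\le CI$ and $\int\varrho Q=o(I)$. Since $E(u_j)$ is bounded, \eqref{err} gives
\begin{equation}\label{en}
\int(A+B)=I+o(I),\qquad\int\Big(\frac Ap+\frac Bq-\sum_i\frac{D_i}{s_i}\Big)=o(I).
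\end{equation}
In particular $\int H\le CI$. We first note that
\begin{equation}\label{low}
\int D_0=o(I)\quad\text{if }d_0\le0.
\end{equation}
For $d_0<0$ this is \eqref{scal}. For $d_0=0$ we interpolate as in \cite[Lemma 4.12]{PW}. Take $l\in\I\cap\{1,2\}$ and write $(s_0,c_0)=\eta(s_l,c_l)+(1-\eta)(\bar s,\bar c)$ with $\eta>0$ small. Then $\bar s>1$, $0<\bar\theta<1$, and $\bar d<0$. H\"older's inequality and \eqref{scal} give $K_0\le CI^\eta I^{(1-\eta)(1+\bar s\bar d)}=o(I)$.

\medskip
\emph{Cerami sequences, and case {\rm(a)}.} We claim that $Z:=\int|fz|=o(I)$. With $z_i=e^{\gamma_it}z$, we have $Z\le\sum_i\mu_iZ_i$, where $Z_i=\int|y_i|^{s_i-1}|z_i|$.

If $d_0<0$, choose $\delta>0$ so that $\theta_0\pm\delta\in(0,1)$ and $m_\pm=m(\theta_0\pm\delta)>s_0$. By \eqref{err}, $|z_0|\le e^{-\delta\kappa|t|}(Q^{1/m_+}+Q^{1/m_-})$. Hence $\|z_0\|_{s_0}=o(I^{1/s_0})$ and $Z_0=o(I)$.

If $d_i\ge0$, H\"older's inequality gives
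\[
Z_i\le\|y_i\|_\infty^{s_id_i}K_i^{1/m_i'}\|z_i\|_{m_i}.
\]
So $Z<\infty$ for each $j$. By \eqref{P}, $H\in W^{1,1}(\R)$ and $\sup H\le C(I+Z)$. Since $|y_i|^{s_i}\le CH$,
\begin{equation}\label{Zi}
Z_i\le C(I+Z)^{d_i}I^{1/m_i'}\Big(\int\varrho^{m_i}Q\Big)^{1/m_i}.
\end{equation}
Note that $d_i+1/m_i'<1$. By Lemma \ref{flux}, the last factor tends to zero for a Cerami sequence. For a Palais-Smale sequence it tends to zero if $m_i\ge p'$, and it is $o(I^{1/m_i-1/p'})$ if $m_i<p'$, by H\"older's inequality. In that last case \eqref{Zi} is $o((I+Z)^{d_i}I^{1-1/p'})$, and $d_i\le1/p'$ by (a). Thus $Z_i=o(I+Z)$ in every case, which proves the claim.

Integrate \eqref{N} and \eqref{P} over $\R$ and solve for $\int A$ and $\int B$:
\begin{equation}\label{poh}
\int A=\sum_i\theta_i\int D_i+o(I),\qquad\int B=\sum_i(1-\theta_i)\int D_i+o(I).
\end{equation}
Inserting this in \eqref{en} gives $\sum_id_i\int D_i=o(I)$. By \eqref{low}, every $\int D_i$ is then $o(I)$. Now \eqref{poh} contradicts \eqref{en}.

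\medskip
\emph{Case {\rm(b)}.} We localize according to the size of $\Lambda=e^{-\sigma t}H$.

\emph{Step 1.} Let $\chi$ be smooth on $[0,\infty)$, with $\chi'$ compactly supported in $(0,\infty)$. We claim that
\begin{equation}\label{loc}
\int\chi(\Lambda)\Big(A+B-\sum_iD_i\Big)=o(I).
\end{equation}
Let $\Sigma=\{t:\Lambda(t)\in\operatorname{supp}\chi'\}$. Since $|\dot H|\le CH+|fz|$ and $|fu|\le CH$,
\[
\Big|\Phi u\,\frac d{dt}\chi(\Lambda)\Big|\le C\mathbf 1_\Sigma|\Phi u|+C|\Phi z|.
\]
On $\Sigma$, $H$ is comparable to $e^{\sigma t}$, so $e^{\kappa t}$ is comparable to $H^\omega$. Then \eqref{AB} and $|u|\le Ce^{-\gamma_kt}H^{1/s_k}$ give $|\Phi u|\le CH^{1-d_k}$, where $0<d_k<1$. For every $T$,
\[
\int_\Sigma|\Phi u|\le Ce^{\sigma(1-d_k)T}+Ce^{-\sigma d_kT}I,
\]
so this integral is $o(I)$. Integrating the derivative of $\chi(\Lambda)\Phi u$ and using \eqref{N} proves \eqref{loc}.

\emph{Step 2.} Let $s_i\le q$ and $d_i>0$. We claim that there is $\nu_0>0$ such that, for fixed $\delta,R>0$,
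\begin{equation}\label{bad}
\int_{\{\Lambda\ge\delta\}}D_i=o(I)\quad\text{if }s_i<q,\qquad\int_{\{\Lambda\ge R\}}D_i\le CR^{-\nu_0}I+o(I)\quad\text{if }s_i=q.
\end{equation}
Choose $\eta\in(0,1]$ with $\nu:=\theta_i-\eta\theta_k>0$ and $\eta d_k\ge d_i$, the latter strictly if $s_i<q$. If $\theta_k<\theta_i$, take $\eta=1$. Otherwise take $\eta$ slightly below $\theta_i/\theta_k$, which works because $(\theta_i/\theta_k)d_k>\theta_i\omega\ge d_i$.

Put $\mathcal G=H+|y_2|^q$, so that $\int\mathcal G\le CI$. Let $1/\tilde s=\eta/s_k+(1-\eta)/q$, so that $\tilde s>s_i$. Using $e^{\kappa t}\le(\mathcal G/\Lambda)^\omega$, we obtain
\[
|y_i|=e^{\nu\kappa t}|y_k|^\eta|y_2|^{1-\eta}\le Ce^{\nu\kappa t}\mathcal G^{1/\tilde s}\le C\Lambda^{-\nu\omega}\mathcal G^{1/s_i-(\eta d_k-d_i)}.
\]
If $\eta d_k=d_i$, the last bound gives \eqref{bad}. Suppose that $\eta d_k>d_i$. The first bound and H\"older's inequality give $\int_{-\infty}^TD_i=o(I)$ for each $T$. Where $t>T$ and $\Lambda\ge\delta$, we have $\mathcal G\ge\delta e^{\sigma T}$, and so $D_i\le C_\delta e^{-\sigma s_i(\eta d_k-d_i)T}\mathcal G$. Letting $T\to\infty$ shows that $\int_{\{\Lambda\ge\delta\}}D_i=o(I)$. This proves \eqref{bad}.

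\emph{Step 3.} Fix $\vartheta\in(p,q)$ with $\vartheta<s_i$ whenever $d_i>0$. Let $\chi$ be nonincreasing, equal to $1/\vartheta$ on $[0,\delta]$ and to $1/q$ on $[2\delta,\infty)$. Subtract \eqref{loc} from the second relation in \eqref{en}:
\[
\int\Big[\Big(\frac1p-\chi(\Lambda)\Big)A+\Big(\frac1q-\chi(\Lambda)\Big)B+\sum_i\Big(\chi(\Lambda)-\frac1{s_i}\Big)D_i\Big]=o(I).
\]
By \eqref{AB}, $B\le(p'\Lambda)^{q/p-1}A$. So for small $\delta$ the first two terms together are at least $C^{-1}A$. The coefficient of $D_i$ is bounded below by a positive constant if $s_i>q$, and it is nonnegative if $s_i=q$. If $s_i<q$ and $d_i>0$, it is a positive constant on $\{\Lambda\le\delta\}$. The remaining contributions are $o(I)$ by \eqref{low} and \eqref{bad}. Hence $\int A=o(I)$, and $\int D_i=o(I)$ whenever $s_i\ne q$.

It follows that $\int_{\{\Lambda\le2R\}}B=o(I)$ for each $R$. Now apply \eqref{loc} with $\chi$ increasing from $0$ on $[0,R]$ to $1$ on $[2R,\infty)$. By \eqref{bad}, $\int_{\{\Lambda\ge2R\}}B\le CR^{-\nu_0}I+o(I)$. For large $R$ this contradicts \eqref{en}.
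\end{proof}

For a solution we can take $z=0$, and \eqref{poh} holds without error terms. This recovers the energy identity of \cite{PW} in the form
\begin{equation}\label{energy}
E(u)=\sum_id_i\mu_iK_i(u).
\end{equation}

\subsection{Unbounded Palais-Smale sequences}

Assume the hypotheses of Theorem \ref{T3}(iii) and write $d=d_1$. Let $h_\ast>0$ be the energy $|v'|^p/p'+|v'|^q/q'+\sum_{\I^\ast}\mu_i|v|^{s_i}/s_i$ of the given solution of \eqref{frozen}. Each positive energy level is a single regular closed curve in the plane of $v$ and its flux. So the solution with energy $h_\ast$ is unique up to translation. By symmetry, its action between consecutive zeros is negative.

By an \emph{exact solution} we mean a solution of the system $L_\xi(t,\dot u)=\Phi$, $\dot\Phi=-f(t,u)$, with arbitrary initial data. Such solutions exist by Peano's theorem, and they are global because $|\dot H|\le CH$ by \eqref{P}. If $H>0$, the zeros of $u$ are simple. An \emph{arc} is the piece between two consecutive zeros.

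\begin{lemma}\label{arc}
Fix $\Lambda_0>h_\ast$. Let $u$ be an exact solution with $u(t_0)=0$. Suppose that $h=H(t_0)$ is sufficiently large and that $\Lambda=he^{-\sigma t_0}\le\Lambda_0$. Then both arcs adjacent to $t_0$ have length at most $Ch^{-d}$. Moreover, there is $\eta>0$ such that, if $|\Lambda-h_\ast|\le\eta$, then $\int_J(L-F)\le-\eta h|J|$ on each of these arcs $J$.
\end{lemma}

\begin{proof}
Substitute $u(t)=e^{-a_1t_0}h^{1/s_1}v(h^d(t-t_0))$. Then $(L-F)/h$ becomes
\[
\frac{|v'|^p}p+\Lambda^{q/p-1}\frac{|v'|^q}q-\sum_{i\in\I}\mu_i\Lambda^{(1-\theta_i)\omega s_i}h^{s_i(d_i-d)}\frac{|v|^{s_i}}{s_i},
\]
with each term multiplied by a factor that tends to $1$ locally uniformly as $h\to\infty$. All coefficients are bounded, and those of $|v'|^p$ and $|v|^{s_1}$ do not depend on $h$ or $\Lambda$. Along any sequence with $h\to\infty$, the Arzel\`a-Ascoli theorem gives a subsequence of the functions $v$ that converges in $C^1_{\rm loc}$. The limit solves an autonomous equation of this form and has energy $1$, so it is periodic with simple zeros. This proves the first assertion.

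If in addition $\Lambda\to h_\ast$, the substitution $v=h_\ast^{-1/s_1}\tilde v(h_\ast^{-d}\,\cdot)$ turns the limit into the solution of \eqref{frozen} with energy $h_\ast$. Its arcs have negative action, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\,{\rm(iii)}]
Fix $0<\delta<d-1/p'$. We build a compactly supported function $u$ that depends on three large parameters $h_0$, $k$, and $\tau$, chosen in this order. We use that a jump $J$ of the flux at a point $t$ contributes $-Jv(t)$ to $E'(u)v$.

\emph{Step 1: a piece with negative energy.} Start an exact solution at $t=\tau$ with $u=0$ and $H=h_\ast e^{\sigma\tau}$. Since $|\dot H|\le CH$, we have $|e^{-\sigma t}H-h_\ast|\le\eta$ on $[\tau,\tau+\eta_1]$ for some $\eta_1\in(0,1)$ independent of $\tau$. Stop at the last zero in this interval. By Lemma \ref{arc}, this piece contributes at most $-C^{-1}e^{\sigma\tau}$ to $E(u)$.

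\emph{Step 2: rapid damping.} We continue to the right in cycles. Cycle $l$ starts at a zero with incoming flux $\Phi_l$ and level $H=h_l\ge h_0$. Put $J_l=h_l^{\delta-d}\Phi_l$. Subtract $J_l$ from the flux and follow an exact arc. Then add $J_l$ to the flux and follow a second exact arc. We stop as soon as $h_{l+1}<h_0$.

At the intermediate zero the flux has the opposite sign and a comparable size, so both jumps decrease $H$. By the convexity of $L^\ast$, the first jump multiplies $H$ by at most $1-h_l^{\delta-d}$. Each arc multiplies $H$ by $1+O(h_l^{-d})$. For large $h_0$, therefore,
\[
\tfrac12h_l\le h_{l+1}\le h_l\big(1-\tfrac12h_l^{\delta-d}\big).
\]
The length of cycle $l$ is at most $Ch_l^{-d}\le C(h_l-h_{l+1})h_l^{-1-\delta}$. Comparing sums with integrals, we see that the total length is at most $Ch_0^{-\delta}\le1$. This shows inductively that Lemma \ref{arc} applies throughout, with $\Lambda_0$ independent of the parameters. In the same way, these cycles contribute $O(\sum_lh_l^{1-d})=O(e^{(1-\delta)\sigma\tau})$ to $E(u)$.

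The two jumps of cycle $l$ contribute $-J_l\int\dot v$ to $E'(u)v$, the integral being over the first arc. By \eqref{AB} and $H\le\Lambda_0e^{\sigma t}$, we have $|e^{-a_1t}\Phi|\le CH^{1/p'}$. So all the jumps together contribute a functional of norm at most
\[
C\Big(\sum_lh_l^{1+p'(\delta-d)}\,h_l^{-d}\Big)^{1/p'}\le Ch_0^{-\delta/p'}.
\]
Here we used $1+p'(\delta-d)<0$, which is where the hypothesis $d>1/p'$ enters.

\emph{Step 3: termination.} Step 2 ends at a zero $t_+$ with $|e^{-a_1t_+}\Phi|\le Ch_0^{1/p'}$. Along a sequence $\tau\to\infty$, $e^{-a_1t_+}\Phi$ converges to some $\psi_0$. For $l=0,\dots,k-1$ in turn, follow the orbit of \eqref{sys} through $(0,(1-l/k)\psi_0)$ for a whole number of periods, of total duration at least $1$. This is possible by Lemma \ref{single}(ii). Afterwards set $y=0$. We obtain a compactly supported function $y$ on $[0,\infty)$ that does not depend on $\tau$. Put $u=e^{-a_1t}y(t-t_+)$ for $t\ge t_+$.

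The function $\psi$ has $k$ jumps of size $|\psi_0|/k$, at points $t_l$ whose mutual distances are at least $1$. Since $\sum_l|e^{a_1t_l}v(t_l)|^p\le C\|v\|^p$, they contribute at most $C|\psi_0|k^{-1/p}$ to $\|E'(u)\|$. The mismatch at $t_+$ contributes $o(1)$ as $\tau\to\infty$. So do the terms of $E$ that are not in $E_1$, as in \eqref{far}. The energy of this piece stays bounded as $\tau\to\infty$.

\emph{Step 4: conclusion.} Carry out Steps 2 and 3 to the left of $\tau$ as well. As $\tau\to\infty$ along a sequence,
\[
\|E'(u)\|\le Ch_0^{-\delta/p'}+Ch_0^{1/p'}k^{-1/p}+o(1),\qquad E(u)\to-\infty.
\]
So there are compactly supported $u_j$ with $E'(u_j)\to0$ and $E(u_j)\to-\infty$. Necessarily $\|u_j\|\to\infty$. Let $\beta\in\R$. By \eqref{far}, we can add to $u_j$ finitely many approximations of $U_1$, with distant disjoint supports, so that the energy lies in $[\beta-2\beta_1,\beta]$ and the derivative changes by at most $1/j$. The norm does not decrease. A subsequence is then an unbounded Palais-Smale sequence at a level at most $\beta$.

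It remains to prove the last assertion. Consider \eqref{frozen} with a single power $s\in(p,q)$. Let $P_1$ and $P_2$ be the means of $|v'|^p$ and $|v'|^q$ over a period. Multiplying the equation by $v$ shows that the mean action is
\[
\Big(\frac1p-\frac1s\Big)P_1+\Big(\frac1q-\frac1s\Big)P_2,
\]
and that the energy is $P_1/p'+P_2/q'+(P_1+P_2)/s$. Since $P_1\le P_2^{p/q}$, the action is negative when the energy is large.
\end{proof}

\subsection{Threshold for compactness}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) By \eqref{energy}, every solution has $E(u)\ge0$. So $k_1=k_2=0$ in Theorem \ref{T2}(i) when $\beta<\beta^\ast$, and the convergence is strong. Cerami sequences are bounded by Theorem \ref{T3}(i). Theorem \ref{T2}(ii) with $u=0$ gives the failure at $\beta^\ast$.

(ii) By the argument just given, the issue is boundedness. Here $d_1=1/N$ and $d_2=(q+b)/(Nq)$. Since $c_0\ge0$,
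\[
d_0\le\theta_0d_1+(1-\theta_0)d_2,
\]
with equality only for $c_0=0$. We apply Theorem \ref{T3}(ii). If $b>0$, then $d_0,d_1<d_2$, and (b) holds with $k=2$. If $b=0$ and $p\ge N/(N-1)$, then every $d_i\le1/N\le1/p'$, and (a) holds. If $b=0$ and $q\le p^\ast$, then every $d_i\le d_2$, and equality implies $s_i\ge p^\ast\ge q$. So (b) holds with $k=2$.

Now suppose that \eqref{iff} fails. Take $c_0=0$, $p^\ast<s_0<q$, and $\mu_0>0$. Then $d_0=d_1=d_2=1/N>1/p'$. The substitution $v(t)=\mu_0^{-1/s_0}\tilde v(\mu_0^{1/s_0}t)$ changes the three coefficients in \eqref{frozen} to $1$, $\mu_0^{-p^\ast/s_0}$, and $\mu_0^{-q_b^\ast/s_0}$. As $\mu_0\to\infty$, the solutions with a given energy converge to that of the equation with the single power $s_0$, as in Lemma \ref{arc}. So for large $\mu_0$ there is a periodic solution with negative action. By Theorem \ref{T3}(iii), the Palais-Smale condition fails at negative levels.
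\end{proof}

\section{Existence results}\label{S4}

\subsection{Two critical terms without perturbation}

\begin{proof}[Proof of Theorem \ref{T5}]
Here $s_1=p^\ast$ and $s_2=q_b^\ast$. Since $a_1\ne a_2$, dilating $u$ and multiplying it by a constant changes $y_1$ and $y_2$ by arbitrary independent positive factors. Hence, for every $\eps>0$, equation \eqref{double} is equivalent to
\begin{equation}\label{shoot}
-\Delta_pu-\eps\operatorname{div}(|x|^{-b}|\nabla u|^{q-2}\nabla u)=u^{s_1-1}+\nu u^{s_2-1},\qquad\nu=\Theta\eps^{s_2/q}.
\end{equation}
We shoot with the value $1$ at the origin and use $\eps$ as the parameter.

\emph{Step 1: the initial value problem.} Let $\Psi(r,\cdot)$ be the inverse of $\xi\mapsto\xi^{p-1}+\eps r^{-b}\xi^{q-1}$ on $[0,\infty)$. In the variable $r=|x|$ the problem reads
\[
u(r)=1-\int_0^r\Psi\Big(\rho,\rho^{1-N}\int_0^\rho\zeta^{N-1}(u^{s_1-1}+\nu u^{s_2-1})\,d\zeta\Big)\,d\rho.
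\]
We have $\Psi(r,\eta)\le\eta^{1/(p-1)}$ and $0\le\eta\Psi_\eta\le\Psi/(p-1)$. So the right-hand side is a contraction near the constant $1$ on a short interval, locally uniformly in $\eps,\nu\ge0$, $q\ge p$, and $b\ge0$. Beyond this interval $u'<0$, and the equation is regular as long as $u>0$. The solution is therefore unique. It depends continuously on the parameters, in $C^1$ on compact intervals on which it is positive.

Put $v=-\dot u/u>0$, so that $\dot y_i=(a_i-v)y_i$. Formula \eqref{N}, with the coefficient $\eps$ inserted, shows that $\dot v$ has the sign of
\[
\mathcal N=y_1^{s_1}+\nu y_2^{s_2}-pv^{p-1}y_1^p\Big(a_1-\frac v{p'}\Big)-\eps qv^{q-1}y_2^q\Big(a_2-\frac v{q'}\Big).
\]
The Poho\v{z}aev function $P=H+a_1\Phi u$ is
\[
P=\frac{y_1^{s_1}}{s_1}+\frac{\nu y_2^{s_2}}{s_2}-v^{p-1}y_1^p\Big(a_1-\frac v{p'}\Big)-\eps v^{q-1}y_2^q\Big(a_1-\frac v{q'}\Big).
\]
By \eqref{N} and \eqref{P},
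\begin{equation}\label{Pint}
\frac{P(t)}{\kappa\eps}=\int_{-\infty}^t\Big((vy_2)^q-\frac\nu\eps\,y_2^{s_2}\Big).
\end{equation}

\emph{Step 2: the limit problems.} Fix $K>1$. Let $[\eps_-,\eps_+]$ be the interval on which $\nu/\eps=\Theta\eps^{s_2/q-1}$ increases from $1/K$ to $K$. In case (i) let $\Theta\to\infty$. Then $\eps,\nu\to0$ uniformly on this interval. In case (ii) let $(q,b)\to(p,0)$. Then $\eps$ and $\nu$ stay in a compact subset of $(0,\infty)$.

In both cases the limiting solutions form a compact family of Aubin-Talenti functions. They solve $-(1+\eps)\Delta_pU=(1+\nu)U^{p^\ast-1}$ with $U(0)=1$, where $\eps=\nu=0$ in case (i). For these functions, $v$ increases to $v_1:=p'a_1$, and $y_1,y_2$ decay exponentially as $t\to\infty$.

Evaluate the right-hand side of \eqref{Pint} at $U$ with $t=\infty$. For suitable $K$ it is positive when $\nu/\eps=1/K$ and negative when $\nu/\eps=K$. In case (i) this holds for large $K$, because $U$ is fixed. In case (ii) the integral equals $(\eps-\nu)\eps^{-1}(1+\eps)^{-1}\int y_1^{p^\ast}$, so any $K>1$ will do.

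\emph{Step 3: a strip.} Fix $v_0\in(a_1,v_1)$. Choose $T$ large, and then take the data close to the limit. For all $\eps\in[\eps_-,\eps_+]$, the solution is positive up to $t=T$, $v(T)\in(v_0,v_1)$, and $y_1(T),y_2(T)$ are small. Consider the times $t\ge T$ up to the first exit of $v$ from $(v_0,v_1)$. During this time $y_1$ and $y_2$ decay at a rate of at least $v_0-a_1$. So the integral \eqref{Pint} changes by at most $Cy_2(T)^q$, and hence
\begin{equation}\label{sign}
P>0\quad\text{if }\eps=\eps_-,\qquad P<0\quad\text{if }\eps=\eps_+.
\end{equation}

At an exit through $v_1$ we have $\mathcal N>0$ and $P>0$, because $v_1/q'>a_1>a_2$. At an exit through $v_0$ we claim that $\mathcal N<0$ and $P<0$. In case (ii), both $a_1-v_0/p'$ and $a_2-v_0/q'$ are bounded below by a positive constant. The claim follows because $y_1,y_2$ are small and $\nu\le K\eps$. In case (i), the ratio $\eps y_2^q/y_1^p$ is small at $T$, and it decreases because its logarithmic derivative is $qa_2-pa_1-(q-p)v<0$. So the negative term containing $y_1^p$ dominates in both $\mathcal N$ and $P$.

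\emph{Step 4: conclusion.} All exits are transversal. The values of $\eps$ for which the exit is through $v_0$, and those for which it is through $v_1$, therefore form two disjoint relatively open subsets of $[\eps_-,\eps_+]$. By \eqref{sign}, the first omits $\eps_-$ and the second omits $\eps_+$. By connectedness, some $\eps$ belongs to neither. For this $\eps$ we have $v_0<v<v_1$ for all $t\ge T$. Thus $u>0$ everywhere and $u+r|u'|=O(r^{-v_0})$, with $v_0>a_1>a_2$. By \cite[Lemma 2.1]{PW}, $u\in W_\rad$, and by density it is a weak solution of \eqref{shoot}.
\end{proof}

\subsection{Concluding remarks and open problems}

In the multiplicity theorems of \cite{PW}, the assumption $q<p^\ast$ is needed only for compactness. With Theorems \ref{T2} and \ref{T4}, the proofs given there show that \cite[Theorem 1.8]{PW} holds for all exponents, and that \cite[Theorem 1.7]{PW} holds under \eqref{iff}. The following questions remain open.
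\begin{enumerate}
\item[(i)] \emph{The doubly critical equation.} Does \eqref{double} have a solution for all values of the parameters?
\item[(ii)] \emph{Boundedness for general weights.} For $p<2$, parts (ii) and (iii) of Theorem \ref{T3} do not cover every case. For instance, they say nothing when $s_0<q$ and $d_0>\max\{1/p',d_1,d_2\}$.
\item[(iii)] \emph{Nonradial sequences.} Theorem \ref{T1} exhibits a third critical edge, $d=1/n$, on which concentration takes place along orbits. We have not proved an analogue of Theorem \ref{T2} in $W_G$.
\end{enumerate}

\end{document}
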